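# Hopf-cyclic cup products from Whitney's cochain product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that the two Khalkhali–Rangipour cup products in Hopf-cyclic cohomology exist. Whitney's product of cochains preserves cyclic cochains and satisfies a Leibniz rule, so it defines a product directly on Connes' complex. Both facts follow from a brief calculation in an exterior algebra. The proof needs no vanishing cycles, no Eilenberg–Zilber theorem and no derived functors. We also show that the resulting cocycles are those of Khalkhali and Rangipour.

## 1. Introduction

### Setting

Let $k$ be a field of characteristic zero. A cocyclic module $X$ has cofaces $\delta_i:X^{n-1}\to X^n$ for $0\le i\le n$ and cyclic operators $\tau:X^n\to X^n$. The only relations we use are

$$
\delta_j\delta_i=\delta_i\delta_{j-1}\ \ (i<j),\qquad \tau\delta_i=\delta_{i-1}\tau\ \ (1\le i\le n),\qquad \tau\delta_0=\delta_n. \tag{1}
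$$

A cochain $x\in X^n$ is *cyclic* if $\tau x=(-1)^nx$. The cyclic cochains form Connes' complex, with differential $b=\sum(-1)^i\delta_i$ and cohomology $HC^*(X)$.

By a *morphism* we mean a linear map commuting with $\tau$ and the cofaces. By (1), it suffices to check $\tau$ and the *inner* cofaces $\delta_0,\dots,\delta_{n-1}$. We write $X\otimes Y$ for the module with spaces $X^n\otimes Y^n$ and operators $\delta_i\otimes\delta_i$ and $\tau\otimes\tau$.

Let $H$ be a Hopf algebra with bijective antipode $S$. Let $A$ be a left $H$-module algebra, $B$ a left $H$-comodule algebra and $C$ a left $H$-module coalgebra. Let $M$ be a stable anti-Yetter–Drinfeld module. As in [HKRS, §2] and [R], we write $M$ as a right module and a left comodule. This is equivalent to the left-left form in [KR] by $mh=S(h)m$.

The groups $HC^*_H(A,M)$, $HC^{*,H}(B,M)$ and $HC^*_H(C,M)$ are by definition the cyclic cohomology of the following cocyclic modules ([HKRS]; we follow the presentation in [R, §1]):

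$$
\begin{aligned}
X_A^n&=(M\otimes_HA^{\otimes(n+1)})^*, &(\tau\varphi)(m;u,a)&=\varphi\big(m^{(0)};S^{-1}(m^{(-1)})a,\,u\big),\\
X_B^n&=\operatorname{Hom}^H(B^{\otimes(n+1)},M), &(\tau\psi)(v,\beta)&=\psi(\beta^{(0)},v)\,\beta^{(-1)},\\
X_C^n&=M\otimes_HC^{\otimes(n+1)}, &\tau(m;c_0,\dots,c_n)&=(m^{(0)};c_1,\dots,c_n,m^{(-1)}c_0).
\end{aligned}
$$

Here $u\in A^{\otimes n}$, $a\in A$, $v\in B^{\otimes n}$ and $\beta\in B$. Tensor powers carry the diagonal action or coaction, and $\operatorname{Hom}^H$ denotes colinear maps. The inner coface $\delta_i$ multiplies the arguments numbered $i$ and $i+1$ in the first two cases, and comultiplies $c_i$ in the third. For an algebra $E$, let $E^\natural$ be its usual cocyclic module, which is $X_E$ for $H=M=k$.

The algebra $A\rtimes_HB$ is $A\otimes B$ with the product

$$
(a\otimes\beta)(a'\otimes\beta')=a\,(\beta^{(-1)}a')\otimes\beta^{(0)}\beta'. \tag{2}
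$$

The space $\operatorname{Hom}_H(C,A)$ is an algebra under convolution, $(fg)(c)=f(c^{(1)})g(c^{(2)})$. One says that $C$ *acts* on $A$ if a linear map $c\otimes a\mapsto c(a)$ is given with

$$
c(aa')=c^{(1)}(a)\,c^{(2)}(a'),\qquad c(1)=\varepsilon(c)1,\qquad (hc)(a)=h(c(a)).
$$

**Theorem 1** (Khalkhali–Rangipour [KR, Theorem 4.2, Proposition 5.2, Theorem 5.3]). *For all $p,q\ge0$ there are natural pairings*

$$
\begin{aligned}
HC^p_H(A,M)\otimes HC^{q,H}(B,M)&\longrightarrow HC^{p+q}(A\rtimes_HB),\\
HC^p_H(A,M)\otimes HC^q_H(C,M)&\longrightarrow HC^{p+q}(\operatorname{Hom}_H(C,A)).
\end{aligned}
$$

*If $C$ acts on $A$, the second induces a natural pairing with values in $HC^{p+q}(A)$.*

We put the factor belonging to $A$ first in both pairings. The first pairing extends Connes' cup product [C2], and the last extends the Connes–Moscovici characteristic map [CM].

### Earlier proofs

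Special cases of the last pairing are due to Gorokhovsky [G], Crainic [Cr] and Hajac–Khalkhali–Rangipour–Sommerhäuser [HKRS].

Khalkhali and Rangipour represent cocycles by traces and cotraces on differential graded (DG) algebras and coalgebras. To pass to cohomology, they characterize coboundaries by vanishing cycles. This uses matrix constructions, invariance under inner automorphisms and Connes' long exact sequence. Nikonov and Sharygin [NS] construct the last pairing using a noncommutative Weil algebra.

The simplest earlier proofs known to us are those of Rangipour [R] and Kaygun [K1]. Each combines explicit morphisms of (co)cyclic modules with an external product obtained from a general theorem. Rangipour uses the cyclic Eilenberg–Zilber theorem for mixed complexes. Kaygun uses the Yoneda product and Connes' theorem [C1] that cyclic cohomology is an Ext group over the cyclic category. To reach Connes' complex, both routes also need its comparison with the cyclic bicomplex. The different pairings are compared in [NS] and [K2].

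### What is new

1. We replace these general theorems by one explicit formula on Connes' complex, verified directly from (1) (Proposition 2).
2. We shorten the Hopf-algebraic step. The morphisms in Lemma 3 are versions of those in [R] and [K1]. Writing the first as a product in a tensor algebra reduces its cyclicity to a short calculation with two factors.
3. We show that the Khalkhali–Rangipour products, divided by $\binom{p+q}{p}$, are the restrictions to cocycles of explicit maps of complexes (Proposition 5).

Sections 2 and 3 are the whole proof of Theorem 1. They take from the literature only the cocyclic modules needed to state it. Section 4 identifies our products with the original ones and is not needed for existence.

After rescaling, the formula in Section 2 is Whitney's cochain product [Wh]. See [Wi, Theorem 5.2] for its combinatorial form and [CG] for the cosimplicial setting. Its Leibniz rule is classical, and we include a direct proof. What we have not found in the literature is the observation that it restricts to Connes' complex and gives these cup products.

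## 2. A product on Connes' complex

Put $[n]=\{0,\dots,n\}$. Let $\Lambda_n$ be the exterior algebra on $e_0,\dots,e_n$. For $I\subseteq[n]$, let $e_I$ be the product of the $e_i$, $i\in I$, in increasing order. Let $\int_n$ denote the coefficient of $e_{[n]}$. Let $\partial_j$ be the odd derivation that sends $e_j$ to $1$ and the other generators to $0$. Put

$$
e=e_0+\dots+e_n,\qquad \partial=\partial_0+\dots+\partial_n.
$$

Let $X$ be a cocyclic module. The first relation in (1) says that increasing injections $[p]\to[n]$ act functorially on $X$, with $\delta_i$ corresponding to the injection that omits $i$. For $x\in X^p$, let $x_I\in X^n$ be the image of $x$ under the injection with image $I$. Thus $x_I=\delta_{j_r}\cdots\delta_{j_1}x$, where $j_1<\dots<j_r$ are the elements of $[n]\setminus I$. For each $n$, set

$$
\hat x=\sum_{I\subseteq[n],\ |I|=p+1}x_I\,e_I\ \in X^n\otimes\Lambda_n.
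$$

Then

$$
\widehat{bx}=e\,\hat x. \tag{3}
$$

Indeed, for $K=\{k_0<\dots<k_{p+1}\}$, the coefficient of $e_K$ on each side is $\sum_i(-1)^ix_{K\setminus\{k_i\}}$.

Let $Y$ be a second cocyclic module, and multiply by the rule $(x_Ie_I)(y_Je_J)=(x_I\otimes y_J)\,e_Ie_J$. For $x\in X^p$ and $y\in Y^q$, define

$$
x*y=\int_{p+q}\hat x\;\partial\hat y\ \in (X\otimes Y)^{p+q}.
$$

This is a signed sum of the $x_I\otimes y_J$ over the pairs $I,J\subseteq[p+q]$ that meet in exactly one point.

**Proposition 2.** *Let $x\in X^p$ and $y\in Y^q$.*

*(a) If $x$ and $y$ are cyclic, so is $x*y$.*

*(b)* $\ (p+q+2)\,b(x*y)=(p+1)\,(bx)*y+(-1)^p(q+1)\,x*(by).$

*Consequently $*$ induces a natural pairing $HC^p(X)\otimes HC^q(Y)\to HC^{p+q}(X\otimes Y)$.*

*Proof.* Put $n=p+q$.

(a) Let $\rho$ be the automorphism $e_i\mapsto e_{i-1}$ of $\Lambda_n$, with indices modulo $n+1$. Let $I-1$ be the corresponding shift of $I$. Move $\tau$ through $\delta_{j_r}\cdots\delta_{j_1}$ using (1). If $0\in I$, it passes every coface and reaches $x$. If $0\notin I$, it is absorbed by $\delta_{j_1}=\delta_0$. Since $\tau x=(-1)^px$, we get

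$$
\begin{aligned}
\tau x_I&=(-1)^px_{I-1},&\qquad \rho e_I&=(-1)^pe_{I-1}&&\text{if }0\in I,\\
\tau x_I&=x_{I-1},&\qquad \rho e_I&=e_{I-1}&&\text{if }0\notin I.
\end{aligned}
$$

So $\tau\otimes\rho$ fixes $\hat x$, and likewise $\hat y$. As $\rho$ commutes with $\partial$, it follows that $\tau\otimes\rho$ fixes $\hat x\,\partial\hat y=(x*y)\,e_{[n]}$. Finally $\rho e_{[n]}=(-1)^ne_{[n]}$, so $x*y$ is cyclic.

(b) Work in $\Lambda_{n+1}$ and put $w=(-1)^p\int_{n+1}\hat x\hat y$. By (3),

$$
(bx)*y=\sum_{i,j}\int_{n+1}e_i\,\hat x\,\partial_j\hat y.
$$

Fix $i$ and sum over $j\ne i$. Since $e_i^2=0$, only the monomials of $\hat x$ and $\hat y$ that avoid $e_i$ contribute. They reproduce the definition of $x*y$ on the index set $[n+1]\setminus\{i\}$. As $e_i\,e_{[n+1]\setminus\{i\}}=(-1)^ie_{[n+1]}$, the sum is $(-1)^i\delta_i(x*y)$.

The terms with $j=i$ add up to $-(q+1)w$, because $e_i\hat x=(-1)^{p+1}\hat xe_i$ and $\sum_ie_i\partial_i\hat y=(q+1)\hat y$. Hence

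$$
(bx)*y=b(x*y)-(q+1)w. \tag{4}
$$

Next, $\partial(e\hat y)=(n+2)\hat y-e\,\partial\hat y$. So (3) and (4) give

$$
(-1)^p\,x*(by)=(n+2)w+(bx)*y=b(x*y)+(p+1)w. \tag{5}
$$

Adding $p+1$ times (4) to $q+1$ times (5) proves (b).

The integers in (b) are invertible in $k$. So by (a) and (b), in Connes' complex a product of cocycles is a cocycle, and a product of a cocycle and a coboundary, in either order, is a coboundary. The formula for $*$ commutes with morphisms in $X$ and $Y$. ∎

## 3. Proof of Theorem 1

The tensor algebras $TA$ and $TB$ are an $H$-module algebra and an $H$-comodule algebra. Formula (2) therefore defines an associative product on $TA\otimes TB$, which we denote by $\diamond$. For $z_0,\dots,z_n\in A\otimes B$, the element $z_0\diamond\dots\diamond z_n$ lies in $A^{\otimes(n+1)}\otimes B^{\otimes(n+1)}$.

Let $\varphi\in X_A^n$, $\psi\in X_B^n$ and $\xi=(m;c_0,\dots,c_n)\in X_C^n$. Write $\langle\varphi,\psi\rangle$ for the functional $u\otimes v\mapsto\varphi(\psi(v);u)$ on $A^{\otimes(n+1)}\otimes B^{\otimes(n+1)}$. Define

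$$
\begin{aligned}
\Psi(\varphi\otimes\psi)(z_0,\dots,z_n)&=\langle\varphi,\psi\rangle(z_0\diamond\dots\diamond z_n),\\
\Phi(\varphi\otimes\xi)(f_0,\dots,f_n)&=\varphi\big(m;f_0(c_0),\dots,f_n(c_n)\big),
\end{aligned}
$$

where $z_i\in A\rtimes_HB$ and $f_i\in\operatorname{Hom}_H(C,A)$. The second formula respects $\otimes_H$ because the $f_i$ are $H$-linear.

**Lemma 3.** *The maps $\Psi:X_A\otimes X_B\to(A\rtimes_HB)^\natural$ and $\Phi:X_A\otimes X_C\to\operatorname{Hom}_H(C,A)^\natural$ are morphisms.*

*Proof.* We use the identities $S^{-1}(h^{(2)})h^{(1)}=\varepsilon(h)1=h^{(2)}S^{-1}(h^{(1)})$.

*The map $\Psi$.* Multiplication in $A$ is $H$-linear and multiplication in $B$ is $H$-colinear. Hence multiplying entries $i$ and $i+1$ in both legs of $z_0\diamond\dots\diamond z_n$ replaces $z_i\diamond z_{i+1}$ by $z_iz_{i+1}$. So $\Psi$ commutes with inner cofaces.

For $\tau$, take $u\in A^{\otimes n}$, $v\in B^{\otimes n}$, $a\in A$ and $\beta\in B$. Then

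$$
\begin{aligned}
\langle\tau\varphi,\tau\psi\rangle\big((u\otimes v)\diamond(a\otimes\beta)\big)
&=(\tau\varphi)\big((\tau\psi)(v^{(0)},\beta);\ u,\ v^{(-1)}a\big)\\
&=\varphi\big((\tau\psi)(v^{(0)},\beta^{(0)});\ S^{-1}(v^{(-1)}\beta^{(-1)})v^{(-2)}a,\ u\big)\\
&=\varphi\big(\psi(\beta^{(0)},v)\beta^{(-1)};\ S^{-1}(\beta^{(-2)})a,\ u\big)\\
&=\varphi\big(\psi(\beta^{(0)},v);\ a,\ \beta^{(-1)}u\big)\\
&=\langle\varphi,\psi\rangle\big((a\otimes\beta)\diamond(u\otimes v)\big).
\end{aligned}
$$

The second equality uses the colinearity of $\tau\psi$. The third uses the first antipode identity and the definition of $\tau\psi$. The fourth moves $\beta^{(-1)}$ across $\otimes_H$ and uses the second antipode identity. By linearity we may replace $u\otimes v$ by $z_0\diamond\dots\diamond z_{n-1}$ and $a\otimes\beta$ by $z_n$. This gives $\Psi\tau=\tau\Psi$.

*The map $\Phi$.* It commutes with inner cofaces by the definition of convolution. Since $f_n$ is $H$-linear,

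$$
\begin{aligned}
\Phi(\tau\varphi\otimes\tau\xi)(f_0,\dots,f_n)
&=\varphi\big(m^{(0)};S^{-1}(m^{(-1)})m^{(-2)}f_n(c_0),f_0(c_1),\dots,f_{n-1}(c_n)\big)\\
&=\Phi(\varphi\otimes\xi)(f_n,f_0,\dots,f_{n-1}).
\end{aligned}
$$

So $\Phi\tau=\tau\Phi$. ∎

*Proof of Theorem 1.* For $\varphi\in X_A^p$, $\psi\in X_B^q$ and $\xi\in X_C^q$, put

$$
\varphi\mathbin{\#}\psi=\frac{\Psi(\varphi*\psi)}{p+q+1},\qquad \varphi\cup\xi=\frac{\Phi(\varphi*\xi)}{p+q+1}. \tag{6}
$$

By Proposition 2 and Lemma 3, these formulas induce the two pairings. They are natural because $*$ is natural and $\Psi$ and $\Phi$ are built from the structure maps alone.

If $C$ acts on $A$, the axioms of an action say that $a\mapsto(c\mapsto c(a))$ is an algebra map $A\to\operatorname{Hom}_H(C,A)$. Pulling back along it gives the pairing with values in $HC^{p+q}(A)$. ∎

## 4. Agreement with the original products

Put $n=p+q$. In this section $(P,Q)$ runs over the partitions $P\sqcup Q=\{0,\dots,n-1\}$ with $|P|=p$ and $|Q|=q$. Write $P^+=P\cup\{n\}$ and $Q^+=Q\cup\{n\}$. Let $\operatorname{inv}(P,Q)$ be the number of pairs $(i,j)\in P\times Q$ with $i>j$.

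**Lemma 4.** *If $x\in X^p$ and $y\in Y^q$ satisfy $bx=0$ and $by=0$, then*

$$
\frac{x*y}{n+1}=\sum_{(P,Q)}(-1)^{\operatorname{inv}(P,Q)}\,x_{P^+}\otimes y_{Q^+}. \tag{7}
$$

*Proof.* By (3), $e\hat x=0$ and $e\hat y=0$. Applying $\partial_0$ to the first equation and $\partial_j$ to the second gives $\hat x=e\,\partial_0\hat x$ and $\hat y=e\,\partial_j\hat y$. Thus

$$
\hat x\,\partial_j\hat y=e\,(\partial_0\hat x)(\partial_j\hat y)=(-1)^p(\partial_0\hat x)\,\hat y
$$

does not depend on $j$. Hence $x*y=(n+1)\int_n\hat x\,\partial_n\hat y$. Only the pairs of index sets $(P^+,Q^+)$ contribute to this coefficient, and

$$
e_{P^+}\,\partial_ne_{Q^+}=e_Pe_Qe_n=(-1)^{\operatorname{inv}(P,Q)}e_{[n]}. \qquad ∎
$$

We now recall the formulas that define the products in [KR]. Let $\Omega$ be a DG $H$-module algebra over $A$, let $\Gamma$ be a DG $H$-comodule algebra over $B$, and let $\Theta$ be a DG $H$-module coalgebra with $\Theta_0=C$. In [KR] these are the universal calculi. The cocycles $\varphi,\psi,\xi$ are presented as the characters of traces $T:M\otimes_H\Omega^p\to k$ and $T':\Gamma^q\to M$ and of a cotrace $t\in M\otimes_H\Theta_q$:

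$$
\begin{aligned}
\varphi(m;a_0,\dots,a_p)&=T(m\otimes a_0\,da_1\cdots da_p),\\
\psi(\beta_0,\dots,\beta_q)&=T'(\beta_0\,d\beta_1\cdots d\beta_q),\\
\xi&=(-1)^{q(q+1)/2}(\mathrm{id}_M\otimes D)(t).
\end{aligned}
$$

The traces are extended by zero in other degrees. To define the co-extension $D:\Theta_q\to C^{\otimes(q+1)}$, let $\lambda:\Theta\to C\otimes\Theta$ be the component of the coproduct whose first leg has degree zero. Then $D$ applies $(\mathrm{id}\otimes d)\lambda$ to the last tensor factor $q$ times. The sign convention in $\xi$ is left implicit in [KR]. Ours reproduces their example for $p=q=1$, and another choice only changes the product by a sign depending on $q$.

Their products are the cochains

$$
\begin{aligned}
(z_0,\dots,z_n)&\longmapsto T''(z_0\,dz_1\cdots dz_n),\qquad T''(\omega\otimes\gamma)=T(T'(\gamma)\otimes\omega),\\
(f_0,\dots,f_n)&\longmapsto T\big((\mathrm{id}_M\otimes f_0\,df_1\cdots df_n)(t)\big).
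\end{aligned} \tag{8}
$$

These are computed in the graded crossed product $\Omega\rtimes_H\Gamma$ and the graded convolution algebra $\operatorname{Hom}_H(\Theta,\Omega)$. The differentials are

$$
d(\omega\otimes\gamma)=d\omega\otimes\gamma+(-1)^{|\omega|}\omega\otimes d\gamma,\qquad df=d\circ f-(-1)^{|f|}f\circ d. \tag{9}
$$

Shuffle expansions of (8) appear in [R, §4]. We derive the ones we need.

**Proposition 5.** *On cyclic cocycles, the products (6) equal the products (8). After division by $\binom{p+q}{p}$, the products (6) are maps of complexes from the tensor product of Connes' complexes to Connes' complex of the target algebra.*

*Proof.* Proposition 2(b) says that $\frac{p!\,q!}{(p+q+1)!}\,x*y$ satisfies the usual Leibniz rule. With Proposition 2(a) and Lemma 3, this proves the second assertion.

For the first, note that elements $z_i$ of degree zero in any DG algebra satisfy

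$$
z_0\,dz_1\cdots dz_n=z_0\,d\big(z_1\,d(z_2\cdots d(z_n)\cdots)\big), \tag{10}
$$

because $d^2=0$. Number the occurrences of $d$ on the right $0,\dots,n-1$, from left to right. For $P=\{i_1<\dots<i_p\}$, let $D_P$ be the expression obtained by keeping the occurrences in $P$ and replacing the others by the identity. By (10) again,

$$
D_P(a_0,\dots,a_n)=(a_0\cdots a_{i_1})\,d(a_{i_1+1}\cdots a_{i_2})\cdots d(a_{i_p+1}\cdots a_n).
$$

Define $D_Q$ on $B^{\otimes(n+1)}$ in the same way. Then

$$
T(m\otimes D_Pu)=\varphi_{P^+}(m;u),\qquad T'(D_Qv)=\psi_{Q^+}(v). \tag{11}
$$

Now split each $d$ on the right of (10) into its two summands from (9). The terms contributing to (8) are indexed by the partitions $(P,Q)$: take the first summand at the positions in $P$ and the second at those in $Q$.

*First product.* Evaluate the $(P,Q)$ term from the inside out. Left multiplication by $a\otimes\beta$ sends $\omega\otimes\gamma$ to $a(\beta^{(-1)}\omega)\otimes\beta^{(0)}\gamma$, and the product and differential of $\Omega$ are $H$-linear. Position $j\in Q$ contributes a factor $-1$ for each $i\in P$ with $i>j$. So the term is

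$$
(-1)^{\operatorname{inv}(P,Q)}(D_P\otimes D_Q)(z_0\diamond\dots\diamond z_n).
$$

By (11), $T''$ sends it to $(-1)^{\operatorname{inv}(P,Q)}\Psi(\varphi_{P^+}\otimes\psi_{Q^+})(z_0,\dots,z_n)$. By (7), the sum over $(P,Q)$ is $\varphi\mathbin{\#}\psi$.

*Second product.* Define $D^Q:\Theta_q\to C^{\otimes(n+1)}$ in steps $j=0,\dots,n-1$. At step $j$, apply to the last tensor factor $(\mathrm{id}\otimes d)\lambda$ if $j\in Q$, and $\lambda$ otherwise. We have $(\mathrm{id}\otimes\lambda)\lambda=(\Delta\otimes\mathrm{id})\lambda$, and $\lambda=\Delta$ on $C$. So each step $j\notin Q$ amounts to the inner coface $\delta_j$, and

$$
(-1)^{q(q+1)/2}(\mathrm{id}_M\otimes D^Q)(t)=\xi_{Q^+}. \tag{12}
$$

For $f$ of degree zero, the convolution $fg$ is $(f\otimes g)\lambda$ followed by multiplication. The $d$ at position $j$ acts on an element of degree $n-1-j$, so its second summand carries the sign $(-1)^{n-j}$. Hence the $(P,Q)$ term is

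$$
(-1)^{\sum_{j\in Q}(n-j)}\,D_P\circ(f_0\otimes\dots\otimes f_n)\circ D^Q.
$$

Since $n-j$ counts the positions $i\ge j$, the exponent equals $\operatorname{inv}(P,Q)+q(q+1)/2$. By (11) and (12), the term contributes $(-1)^{\operatorname{inv}(P,Q)}\Phi(\varphi_{P^+}\otimes\xi_{Q^+})(f_0,\dots,f_n)$ to (8). By (7), the sum over $(P,Q)$ is $\varphi\cup\xi$. ∎

**Connes' cup product.** For $H=M=k$, the first line of (8) is Connes' definition of his cup product [C2]. So $\#$ reduces to that product.

**The characteristic map.** Suppose that $C$ acts on $A$, and pull $\varphi\cup\xi$ back to $A$. For $p=0$, formula (7) has a single term, and we get

$$
(a_0,\dots,a_q)\longmapsto\varphi\big(m;\,c_0(a_0)\,c_1(a_1)\cdots c_q(a_q)\big).
$$

For $C=H$ and $M={}^\sigma k_\delta$, this is the Connes–Moscovici characteristic map.

**The case $p=q=1$.** Here (7) reads $\varphi_{\{0,2\}}\otimes\xi_{\{1,2\}}-\varphi_{\{1,2\}}\otimes\xi_{\{0,2\}}$. The resulting cocycle on $A$ is

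$$
\varphi\big(m;\,c_0^{(1)}(a_0),\ c_0^{(2)}(a_1)\,c_1(a_2)\big)-\varphi\big(m;\,c_0(a_0)\,c_1^{(1)}(a_1),\ c_1^{(2)}(a_2)\big),
$$

which is the formula at the end of [KR].

## References

Section and theorem numbers refer to the arXiv versions where these are listed.

[CG] X. Z. Cheng and E. Getzler, *Transferring homotopy commutative algebraic structures*, arXiv:math/0610912.

[C1] A. Connes, *Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$*, C. R. Acad. Sci. Paris Sér. I 296 (1983), 953–958.

[C2] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).

[CM] A. Connes and H. Moscovici, *Hopf algebras, cyclic cohomology and the transverse index theorem*, Comm. Math. Phys. 198 (1998), 199–246; *Cyclic cohomology and Hopf algebras*, Lett. Math. Phys. 48 (1999), 97–108.

[Cr] M. Crainic, *Cyclic cohomology of Hopf algebras*, J. Pure Appl. Algebra 166 (2002), 29–66.

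[G] A. Gorokhovsky, *Secondary characteristic classes and cyclic cohomology of Hopf algebras*, Topology 41 (2002), 993–1016.

[HKRS] P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerhäuser, *Hopf-cyclic homology and cohomology with coefficients*, C. R. Acad. Sci. Paris Sér. I 338 (2004), 667–672; arXiv:math/0306288.

[K1] A. Kaygun, *Products in Hopf-cyclic cohomology*, arXiv:0710.2559.

[K2] A. Kaygun, *Uniqueness of pairings in Hopf-cyclic cohomology*, arXiv:0808.3202.

[KR] M. Khalkhali and B. Rangipour, *Cup products in Hopf-cyclic cohomology*, C. R. Acad. Sci. Paris Sér. I 340 (2005), 9–14; arXiv:math/0411003.

[NS] I. Nikonov and G. Sharygin, *Pairings in Hopf-cyclic cohomology of algebras and coalgebras with coefficients*, arXiv:math/0610615.

[R] B. Rangipour, *Cup products in Hopf cyclic cohomology via cyclic modules*, Homology Homotopy Appl. 10 (2008), no. 2, 273–286; arXiv:0710.2623.

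[Wh] H. Whitney, *Geometric Integration Theory*, Princeton University Press, 1957.

[Wi] S. O. Wilson, *Geometric structures on the cochains of a manifold*, arXiv:math/0505227.
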